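\documentclass[prd,twocolumn,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ttbar}{t\bar t}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}

\begin{document}

\title{Collider-independent top quark forward-backward asymmetries: \\ exact results at finite transverse momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain in closed form the kernel that makes the intrinsic $u\bar u$ and $d\bar d$ asymmetries in top quark pair production differ between the Tevatron and the Large Hadron Collider at order $\alpha_s^3$. We show that the difference is removed exactly, with $gq$ contributions included and without a cut, if events in suitable intervals of the pair transverse momentum are counted with reversed sign. Intervals that do not depend on the parton distributions remove it to any prescribed power of a transverse momentum cut. At leading power in the cut, we extend collider independence to order $\alpha_s^4$.
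\end{abstract}

\maketitle

\section{Introduction}

The difference between the angular distributions of top quarks and antiquarks in $\ttbar$ production has been studied at two very different machines. At the Tevatron one uses the forward-backward (FB) asymmetry in $\Delta y=y_t-y_{\bar t}$,
\begin{equation}
A_{FB}=\frac{N(\Delta y>0)-N(\Delta y<0)}{N(\Delta y>0)+N(\Delta y<0)}\,,
\end{equation}
and at the Large Hadron Collider (LHC) the charge asymmetry $A_C$, in which $\Delta|y|=|y_t|-|y_{\bar t}|$ replaces $\Delta y$. The measurements~\cite{Tev,ATLAS} now agree with the standard model (SM) at next-to-next-to-leading order (NNLO)~\cite{CFM,Czakon2}. These predictions are made for each collider separately.

Aguilar-Saavedra and Juste~\cite{AJ} proposed to compare the colliders directly, by writing either asymmetry as
\begin{equation}
A=A_uF_uD_u+A_dF_dD_d\,.
\label{eq:old}
\end{equation}
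The $q\bar q$ fractions $F_q$ and the dilution factors $D_q$ (close to one at the Tevatron) are calculable, and the intrinsic asymmetries $A_{u,d}$ are meant to be common to all colliders. Aguilar-Saavedra, Bernreuther and Si~\cite{ABS} derived this at next-to-leading order (NLO) under three conditions: the partonic energy $\sqrt{\hat s}$ is fixed, the transverse momentum $p_T$ of the pair tends to zero, and $gq$ scattering is neglected. The top momenta, however, determine the pair mass $M$ and not $\hat s$, and $p_T$ is finite. The equality is then only approximate. For $550<M<600$ GeV they found $A_u=0.164$ at the Tevatron and $0.142$ at the 7 TeV LHC, or $0.201$ and $0.193$ with $p_T<30$ GeV. To our knowledge the three conditions have not been removed since (see~\cite{RMP} for a review).

In this paper we remove them, using only the $t$ and $\bar t$ momenta. Let $Y$ be the rapidity of the pair and $r=p_T/M$. We consider
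\begin{equation}
A[\varphi]=\frac1N\sum_\text{events}\varsigma\,\varphi(r)\,,
\label{eq:def}
\end{equation}
with $\varsigma=\sgn\Delta y$ in $p\bar p$ collisions and $\varsigma=\sgn\Delta y\,\sgn Y$ in $pp$ collisions.\footnote{The latter choice is customary in Drell-Yan production. It agrees with $\sgn\Delta|y|=\sgn\Delta y\,\sgn\bar y$, where $\bar y=(y_t+y_{\bar t})/2$, whenever the longitudinal velocity $\beta=|\tanh Y|$ exceeds $p_T/2m_t$. Indeed, in terms of the two transverse masses, $|\tanh(Y-\bar y)|\le|m_T-\bar m_T|/(m_T+\bar m_T)\le p_T/2m_t$.} The weight $\varphi$ is bounded and equals one near $r=0$, which ensures infrared safety. If $\varphi=\pm1$, then (\ref{eq:def}) is an ordinary counting asymmetry in which ``forward'' and ``backward'' are interchanged in some $p_T$ intervals. Our results, at fixed $M$, are the following.

(i) At NLO, for any finite set of colliders and rapidity bins, there is a weight $\varphi=\pm1$ with finitely many sign changes for which Eq.~(\ref{eq:old}) holds {\it exactly}, with the same $A_u$ and $A_d$ throughout. The $gq$ terms are included and no $p_T$ cut is needed. In the SM these $A_q$ are at least as large as the conventional Tevatron ones.

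(ii) The weight in (i) depends on the parton distribution functions (PDF). With a cut $r<r_c$ and at most $2p-1$ sign changes at universal fractions of $r_c$, the collider dependence is $\Oc(r_c^{p+1}\ln r_c)$ for arbitrary PDF. With the plain cut of~\cite{ABS} it is $\Oc(r_c)$, and we give its coefficient.

(iii) At leading power in $r_c$, collider independence persists at NNLO.

Here ``NLO'' and ``NNLO'' mean numerators of order $\alpha_s^3$ and $\alpha_s^4$. We start from the matrix elements of K\"uhn and Rodrigo~\cite{KR}. That real emission lowers the asymmetry, so that a $p_T$ cut raises it, is known from the soft limit and from numerical integration~\cite{KR,KR2,SWW}. Analytic interference radiators for light fermions in QED were given in~\cite{Bardin}, and linear power corrections from final-state radiation in~\cite{BGT}. In the next section we derive the exact replacement of Eq.~(\ref{eq:old}). In section~\ref{sec:3} we obtain (i) and (ii) from it, and (iii) from the resummation formula of~\cite{Li,CGT}.

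\section{Derivations}
\label{sec:2}

We fix $M$, write $v=(1-4m_t^2/M^2)^{1/2}$, and use the same renormalization and factorization scales for all colliders. A {\it sample} $j$ is a collider of energy $\sqrt s$ together with an interval of $|Y|$ that stops short of the kinematic limit. The proton PDF are taken to be smooth for $0<x<1$ and bounded as $x\to1$, with $f_q\ge f_{\bar q}\ge0$ for $q=u,d$. For the other flavors we put $f_q=f_{\bar q}$, so that they drop out of the numerators, as does $gg$ fusion. Denominators and the products $F_{jq}D_{jq}\neq0$ are computed at leading order, as in~\cite{ABS}.

At NLO the pair recoils against one parton, whose rapidity we call $Y+\eta$. The momentum fractions are
\begin{equation}
x_{1,2}=\bar x_{1,2}\,(\gamma+re^{\pm\eta})\,,\qquad \bar x_{1,2}=\frac{Me^{\pm Y}}{\sqrt s}\,,
\label{eq:x}
\end{equation}
with $\gamma=\sqrt{1+r^2}$. The $q\bar q$ luminosities that enter the numerator for $p\bar p$ and $pp$ collisions are, respectively,
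\begin{align}
\Lc_q&=f_q(x_1)f_q(x_2)-f_{\bar q}(x_1)f_{\bar q}(x_2)\,,\notag\\
\Lc_q&=\left[f_q(x_1)f_{\bar q}(x_2)-f_{\bar q}(x_1)f_q(x_2)\right]\sgn Y\,.
\end{align}
We normalize them to Born kinematics,
\begin{equation}
\ell_{jq}(r,\eta)=\frac{\int_jdY\,\Lc_q(x_1,x_2)}{\int_jdY\,\Lc_q(\bar x_1,\bar x_2)}\,.
\end{equation}
The denominator of $\ell_{jq}$, multiplied by the Born cross section $\hat\sigma^0_{q\bar q}/s$ and divided by $d\sigma^0_j/dM^2$, is $F_{jq}D_{jq}$.

It will be shown below that the asymmetry in sample $j$ is
\begin{align}
A[\varphi]&=\sum_{q=u,d}A_{jq}[\varphi]\,F_{jq}D_{jq}\,,\notag\\
A_{jq}[\varphi]&=V+\int_0^\infty\!dr\left[\varphi(r)\rho_{jq}(r)+\frac ar\,\theta(1-r)\right].
\label{eq:master}
\end{align}
The constants $V$ and $a$ do not depend on the sample. The spectrum $\rho_{jq}=\rho_{jq}^{q\bar q}+\rho_{jq}^{gq}$ consists of a part from $gq$ and $g\bar q$ scattering and of
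\begin{equation}
\rho_{jq}^{q\bar q}(r)=-\frac1r\int d\eta\,\Kc(r,\eta)\,\ell_{jq}(r,\eta)\,,
\label{eq:rho}
\end{equation}
where $\Kc$ is an elementary, strictly positive function. For $r\to0$ it has the asymptotic expansion
\begin{align}
\rho_{jq}(r)\sim{}&-\frac ar+a_1\lambda_{jq}-a'\notag\\
&+\sum_{n\ge1}r^n\left(c_{jq,n}+c'_{jq,n}\ln r\right).
\label{eq:exp}
\end{align}
Here $a_1$ and $a'$ are also sample-independent, and
\begin{equation}
\lambda_{jq}=-\frac{\int_jdY\,(\bar x_1\partial_1+\bar x_2\partial_2)\Lc_q(\bar x_1,\bar x_2)}{\int_jdY\,\Lc_q(\bar x_1,\bar x_2)}
\end{equation}
is the logarithmic slope of the luminosity. We first compute $\Kc$, then derive (\ref{eq:exp}), and finally add the virtual terms.

Consider $q(p_1)\bar q(p_2)\to t(p_3)\bar t(p_4)g(k)$, and let $s_{il}=2p_i\cdot p_l$, $s_{ik}=2p_i\cdot k$. The part of the spin- and color-averaged squared matrix element that is odd under $3\leftrightarrow4$ is, from Eq.~(A3) of~\cite{KR},
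\begin{align}
|\mathcal M|_A^2&=\frac{10\,g_s^6}{27\,s_{12}M^2}\,B\,,\notag\\
B&=\frac{2\Sigma\,J\cdot p_3-8m_t^2\,P\cdot p_4}{s_{3k}}-(3\leftrightarrow4)\,,
\label{eq:ME}
\end{align}
with $J=p_1/s_{1k}-p_2/s_{2k}$, $P=p_1-p_2$ and
\begin{equation}
\Sigma=s_{13}^2+s_{14}^2+s_{23}^2+s_{24}^2+2m_t^2(M^2+s_{12})\,.
\end{equation}
In the $\ttbar$ rest frame, $p_{3,4}=\frac M2(1;\pm v\vec n)$ and $k=\omega(1;\hat k)$. The vectors $\vec p_{1,2}$ lie in a plane spanned by $\hat k$ and an orthogonal unit vector $\hat e$. We put $\kappa=\vec n\cdot\hat k$ and $\epsilon=\vec n\cdot\hat e$. Adding a multiple of $k$ to $J$ leaves $B$ unchanged, and $J\cdot k=0$, so only the component $J_e$ contributes. Hence
\begin{equation}
B=-\frac{2v}{\omega}\,\frac{\Sigma J_e\epsilon+4m_t^2\left[(P^0+P_k)\kappa+P_e\epsilon\right]}{1-v^2\kappa^2}\,.
\label{eq:B}
\end{equation}

Let $z=M^2/\hat s$, and let $\chi$ be the angle between the gluon and the quark in the partonic center-of-mass frame. We abbreviate cosines and sines by $c$ and $s$ with a subscript. From (\ref{eq:x}),
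\begin{gather}
z^{-1}=(\gamma+re^\eta)(\gamma+re^{-\eta})\,,\notag\\
c_\chi=\frac{\gamma\sinh\eta}{\gamma\cosh\eta+r}\,,\qquad
s_\chi=\frac{z^{-1/2}}{\gamma\cosh\eta+r}\,.
\label{eq:chi}
\end{gather}
A boost along $\hat k$ to the $\ttbar$ rest frame gives, with $C_\pm=(1\pm z)/2\sqrt z$,
\begin{align}
E_{1,2}&=\tfrac12\sqrt{\hat s}\,(C_+\pm C_-c_\chi)\,,\qquad\omega=\sqrt{\hat s}\,C_-\,,\notag\\
\vec p_{1,2}&=\tfrac12\sqrt{\hat s}\,\big[(C_-\pm C_+c_\chi)\hat k\pm s_\chi\hat e\big]\,,
\end{align}
and $r=C_-s_\chi$. It follows that $J_e=1/p_T$, $P^0+P_k=\hat sc_\chi/M$, $P_e=\sqrt{\hat s}\,s_\chi$, and
\begin{align}
\frac{\Sigma}{\hat sM^2}={}&C_+^2+C_-^2c_\chi^2+\tfrac12(1-v^2)(1+z)\notag\\
&+v^2\left[C_-^2\kappa^2+(C_+c_\chi\kappa+s_\chi\epsilon)^2\right].
\end{align}
Inserting this in (\ref{eq:B}) we find
\begin{align}
|\mathcal M|_A^2&=-\frac{20\,g_s^6\,v}{27\,\omega p_T}\,\frac{T}{1-v^2\kappa^2}\,,\notag\\
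T&=h_1\epsilon+h_2\kappa+h_3\epsilon\kappa^2+h_4\epsilon^2\kappa+h_5\epsilon^3\,,
\label{eq:T}
\end{align}
with
\begin{align}
h_1&=C_+^2+C_-^2c_\chi^2+\tfrac12(1-v^2)\left[1+z+(1-z)s_\chi^2\right],\notag\\
h_2&=(1-v^2)\,r\,c_\chi\,,\qquad h_3=v^2(C_-^2+C_+^2c_\chi^2)\,,\notag\\
h_4&=2v^2C_+s_\chi c_\chi\,,\qquad\; h_5=v^2s_\chi^2\,.
\end{align}

With rapidities measured along the quark, $\Delta y$ has the sign of
\begin{align}
s_{23}s_{14}-s_{13}s_{24}&=2M^2v\,(E_2\vec p_1-E_1\vec p_2)\cdot\vec n\notag\\
&=\hat sM^2v\,(c_\chi\kappa+C_+s_\chi\epsilon)\,.
\end{align}
Thus, for any $p_T$, $\sgn\Delta y=\sgn n_z$, where $n_z=c_\psi\kappa+s_\psi\epsilon$ is the component of $\vec n$ along the Collins-Soper axis~\cite{CS} and
\begin{equation}
c_\psi=c_\chi/\gamma\,,\qquad s_\psi=C_+s_\chi/\gamma\,,\qquad0<\psi<\pi\,.
\label{eq:psi}
\end{equation}
We need the averages
\begin{equation}
I=\int\frac{d\Omega}{4\pi}\,\sgn(c_\psi\kappa+s_\psi\epsilon)\,\frac{\epsilon^i\kappa^l}{1-v^2\kappa^2}\,,
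\end{equation}
which we number $I_1,\dots,I_5$ in the order of the monomials in (\ref{eq:T}). Differentiating with respect to $\psi$ replaces the sign by $2n_x\delta(n_z)$, with $n_x=c_\psi\epsilon-s_\psi\kappa$. On the circle $n_z=0$ one has $n_x=\cos\phi$, $\epsilon=c_\psi\cos\phi$ and $\kappa=-s_\psi\cos\phi$. Therefore
\begin{gather}
\frac{dI}{d\psi}=c_\psi^i(-s_\psi)^l\,w_{i+l+1}\,,\notag\\
w_n=\int_0^{2\pi}\frac{d\phi}{2\pi}\,\frac{\cos^n\phi}{1-v^2s_\psi^2\cos^2\phi}\,.
\label{eq:ode}
\end{gather}
In terms of $R=(1-v^2s_\psi^2)^{1/2}$,
\begin{equation}
w_2=\frac1{R(1+R)}\,,\qquad w_4=\frac{2+R}{2R(1+R)^2}\,.
\end{equation}
By symmetry, $I_{1,3,5}$ vanish at $\psi=0$ and $I_{2,4}$ at $\psi=\pi/2$. The solutions, as one verifies by differentiation, are
\begin{align}
I_1&=\frac{s_\psi}{1+R}\,,\qquad I_3=\frac{s_\psi^3}{2(1+R)^2}\,,\notag\\
I_5&=\frac{s_\psi(5+4R-3s_\psi^2)}{6(1+R)^2}\,,\notag\\
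I_2&=\frac1{v^2}\ln\frac{R+c_\psi}{(1+c_\psi)\sqrt{1-v^2}}\,,\notag\\
I_4&=\frac1{2v^2}\left[\frac{Rc_\psi}{1+R}-(1-v^2)I_2\right].
\label{eq:I}
\end{align}

At fixed gluon momentum, $dx_1dx_2=dM^2dY/s$, as for the Born process. Relative to the latter, the flux and the gluon phase space supply a factor $z\,p_Tdp_Td\eta/8\pi^2$. The angular average of the squared Born matrix element is $4g_s^4(3-v^2)/27$, and $p_T/\omega=\sqrt z\,s_\chi$. We arrive at Eq.~(\ref{eq:rho}) with
\begin{equation}
\Kc(r,\eta)=\frac{5\alpha_s}{2\pi}\,\frac{v}{3-v^2}\,z^{3/2}s_\chi\sum_{i=1}^5h_iI_i\,.
\label{eq:K}
\end{equation}
This kernel is even in $\eta$, which is why the two orientations of the $q\bar q$ pair combine into $\Lc_q$. The terms $i=1,3,5$ are non-negative, and the first is positive. By (\ref{eq:ode}), $I_2$ and $I_4$ decrease with $\psi$, so they have the sign of $c_\psi$, as do $h_2$ and $h_4$. We conclude that
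\begin{equation}
\Kc(r,\eta)>0
\label{eq:pos}
\end{equation}
for all $r$, $\eta$ and $0<v<1$. Gluon emission thus contributes negatively at every transverse momentum and rapidity.

Next we derive the expansion (\ref{eq:exp}). It suffices to consider $\eta>0$, where we use the variables $\tau=e^{-\eta}$ and $\xi=r/\tau$. All quantities in (\ref{eq:x}), (\ref{eq:chi}) and (\ref{eq:psi}) are smooth in $(\tau,\xi)$ for $0\le\tau\le1$, $\xi\ge0$. Each of $r$, $s_\chi$ and $s_\psi$ carries a factor $\tau$, so $\Kc$ is $\tau^2$ times a smooth function. The integral in (\ref{eq:rho}) therefore has the form
\begin{equation}
\mathcal I[G]=\int_0^1\frac{d\tau}\tau\,G(\tau,r/\tau)\,,
\label{eq:IG}
\end{equation}
where $G$ is smooth and vanishes at large $\xi$, because $x_1\le1$.\footnote{The PDF need not be smooth at $x=1$. Separate, with a smooth cutoff, a piece of each PDF supported above all $\bar x_{1,2}$ of the sample. For small $r$ only $x_1$ reaches this piece, and there $\xi=x_1/\bar x_1-\gamma$ stays away from zero. With $x_1$ as integration variable, its contribution is smooth in $r$, and it is $\Oc(r^2)$ when $G\propto\tau^2$.} For any such $G$ we write
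\begin{align}
G(\tau,\xi)={}&G(0,\xi)+\left[G(\tau,0)-G(0,0)\right]\vartheta(\xi)\notag\\
&+\tau\xi\,G_1(\tau,\xi)\,,
\end{align}
with a smooth cutoff $\vartheta$ that equals one near $\xi=0$. The remainder vanishes on both axes, so $G_1$ is again smooth and vanishes at large $\xi$. The first term contributes $\int_r^\infty G(0,\xi)\,d\xi/\xi$, which is $-G(0,0)\ln r$ plus a smooth function of $r$. The second contributes, after integration by parts, $-\int d\xi\,\vartheta'(\xi)H(r/\xi)$, where $H(\tau)=\int_\tau^1[G(\tau',0)-G(0,0)]\,d\tau'/\tau'$. This is smooth at $r=0$. The third contributes $r\,\mathcal I[G_1]=\Oc(r\ln r)$. Iteration gives an expansion of $\mathcal I[G]$ in $r^n$ and $r^n\ln r$, $n\ge0$.

For $G=\Kc\ell_{jq}$, the first two Taylor terms in $\xi$ leave a remainder bounded by a constant times $\tau^2\min(\xi,\xi^2)$, whose contribution to (\ref{eq:IG}) is $\Oc(r^2\ln r)$. To first order in $r$ we may then expand under the integral. Since the part of $\ell_{jq}$ even in $\eta$ is $1-\lambda_{jq}r\cosh\eta+\dots$, the $q\bar q$ spectrum has the form (\ref{eq:exp}), with
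\begin{equation}
a=\int d\eta\,\Kc(0,\eta)\,,\quad a_1=\int d\eta\,\Kc(0,\eta)\cosh\eta\,,
\label{eq:aa}
\end{equation}
and $a'=\int d\eta\,\partial_r\Kc(0,\eta)$.

The process $q(p_1)g(k')\to\ttbar q(p')$ follows from (\ref{eq:ME}) and (\ref{eq:B}), up to a constant factor, by the crossing $k=-k'$, $p_2=-p'$~\cite{KR}. Put $t'=2p_1\cdot p'$ and $u'=2k'\cdot p'$. These are smooth in $(\tau,\xi)$ and obey $\hat s=M^2+t'+u'$, $t'u'=\hat sp_T^2$. Now $s_{12}=-t'$, $|\omega|=(M^2+t')/2M$, and $p_{1e}=p'_e=\hat sp_T/(M^2+t')$. The other components of $p_1$ and $p'$ are smooth in $t'$ and $u'$. The only possible singularity is $1/t'$, and
\begin{gather}
\frac{p_TJ_e}{t'}=\frac1{\hat s}\,,\qquad\frac{p_TP_e}{t'}=\frac{2u'}{M^2+t'}\,,\notag\\
\frac{p_T(P^0+P_k)}{t'}=\frac{2p_TP^0}{M^2+t'}\,.
\end{gather}
So $p_T|\mathcal M|_A^2$ is smooth, and its terms even in $\epsilon$ carry a factor $p_T$. The terms odd in $\epsilon$ acquire a factor $s_\psi$ from (\ref{eq:I}). Here $s_\psi=r/\gamma$, because the Collins-Soper axis is along $\hat p_1-\hat k$ and $1-\hat p_1\cdot\hat k=2/\gamma^2$. Hence $\rho_{jq}^{gq}$ is $r$ times a sum of integrals of type (\ref{eq:IG}), and it contributes only to the second line of (\ref{eq:exp}). This completes the derivation of that equation.

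It remains to add the virtual corrections and the gluons with energy below $\delta M$, $\delta\to0$. The asymmetric cross section needs no collinear counterterm at this order~\cite{KR}, so these terms multiply the Born luminosity. They contribute to $A_{jq}$ the sample-independent number $\hat A^\text{vs}(\delta)$, the FB integral of Eq.~(A5) of~\cite{KR} divided by $\hat\sigma^0_{q\bar q}$. The remaining gluons have $r>\delta/\cosh\eta$. Adding and subtracting $\Kc(0,\eta)\theta(1-r)$ in their integral gives Eq.~(\ref{eq:master}), with
\begin{equation}
V=\hat A^\text{vs}(\delta)+a\ln\delta-\int d\eta\,\Kc(0,\eta)\ln\cosh\eta\,.
\label{eq:V}
\end{equation}

Two further contributions fit into (\ref{eq:master}) without changing the arguments below. The photonic corrections multiply the whole $q\bar q$ term by the positive factor $1+36Q_qQ_t\alpha/5\alpha_s$~\cite{HP}. Tree-level new physics in $q\bar q\to\ttbar$ has $r=0$, and adds to $V$ a constant that depends on the flavor but not on the sample or on $\varphi$. We do not consider the smaller weak corrections, nor electroweak corrections to $gq$ scattering.

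\section{Analytic results}
\label{sec:3}

We begin with the conventional asymmetries. For $\varphi\ge0$, Eqs.~(\ref{eq:rho}) and (\ref{eq:pos}) order their $q\bar q$ parts: if $\ell_{jq}\le\ell_{j'q}$ everywhere, then $A_{jq}^{q\bar q}\ge A_{j'q}^{q\bar q}$. The collider with the more steeply falling luminosity has the larger intrinsic asymmetry. For a plain cut, $\varphi=\theta(r_c-r)$, Eq.~(\ref{eq:exp}) gives
\begin{equation}
A_{jq}-A_{j'q}=a_1(\lambda_{jq}-\lambda_{j'q})\,r_c+\Oc(r_c^2\ln r_c)\,.
\label{eq:lin}
\end{equation}

The coefficients (\ref{eq:aa}) can be evaluated. At $r=0$ we have $\chi=\psi$, $s_\psi=1/\cosh\eta$, $|d\eta|=d\psi/s_\psi$ and $T=\epsilon(2-v^2+v^2n_z^2)$. At fixed $n_x$ and $n_z$, $\epsilon=-\partial_\psi\kappa$, and $\kappa$ runs from $n_z$ to $-n_z$. Integrating first over $\psi$,
\begin{align}
a&=\frac{5\alpha_s}{2\pi}\int_0^1dn_z\,\frac{2-v^2+v^2n_z^2}{3-v^2}\,\ln\frac{1+vn_z}{1-vn_z}\notag\\
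&=\frac{5\alpha_s}{3\pi}\left[\ln\frac{1+v}{1-v}+\frac{v^2+(7-3v^2)\ln(1-v^2)}{2v(3-v^2)}\right].
\end{align}
This known coefficient serves as a check: it cancels the $\ln\delta$ of~\cite{KR} in (\ref{eq:V}), and its $v$ dependence is that found in~\cite{SWW}. For $a_1$ we use (\ref{eq:I}), which at $r=0$ gives
\begin{align}
\frac1{s_\psi}\sum_ih_iI_i={}&\frac{7/3-v^2}{1+R}-\frac{1-R}{v^2}+1-\frac{2R}3\notag\\
&-(1-v^2)\,c_\psi I_2\,.
\label{eq:soft}
\end{align}
Then $a_1$ is $5\alpha_sv/[\pi(3-v^2)]$ times the integral of (\ref{eq:soft}) over $0<\psi<\pi/2$. Let $\mathbf K$ and $\mathbf E$ be the complete elliptic integrals of modulus $v$. The integral of $R$ is $\mathbf E$. Those of $1/(1+R)$ and $c_\psi I_2$ are, by parts, $[\mathbf E-(1-v^2)\mathbf K]/v^2$ and $(\mathbf K-\pi/2)/v^2$. Therefore
\begin{equation}
a_1=\frac{5\alpha_s}{3\pi}\,\frac{5(2-v^2)\mathbf E-(1-v^2)(10-3v^2)\mathbf K}{v(3-v^2)}\,.
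\end{equation}

For illustration, $v=0.8$ ($M\simeq577$ GeV) and $\alpha_s=0.108$ give $a\simeq0.057$ and $a_1\simeq0.087$. With $p_T<30$ GeV, the linear term in (\ref{eq:lin}) is $0.0045$ per unit of $\lambda_{jq}-\lambda_{j'q}$. The Tevatron probes larger momentum fractions, where the PDF are steeper, and a slope difference between one and two would account for the gap of $0.008$ quoted in the introduction.

We now turn to result (i). We use the theorem of Hobby and Rice~\cite{HR}: for any $m$ real integrable functions on a finite interval, there is a function with values $\pm1$ and at most $m$ sign changes that is orthogonal to all of them. Take $n$ samples, of which $j=1$ is a Tevatron one. Let $r_c$ be an arbitrary cut or, if none is wanted, the largest value of $r$ allowed in any sample. The $2n$ functions
\begin{equation}
\rho_{jq}(r)-\rho_{1q}^{q\bar q}(r)\,,\qquad j=1,\dots,n\,,\quad q=u,d\,,
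\label{eq:diff}
\end{equation}
are bounded on $(0,r_c]$, since the pole in (\ref{eq:exp}) is the same for all samples. Hence there are points $0=r_0<r_1<\dots<r_{m+1}=r_c$, with $m\le2n$, such that
\begin{equation}
\sum_{i=0}^m(-1)^i\int_{r_i}^{r_{i+1}}dr\left(\rho_{jq}-\rho_{1q}^{q\bar q}\right)=0
\label{eq:flips}
\end{equation}
for all $j$ and $q$. Put $\varphi=(-1)^i$ on $[r_i,r_{i+1})$ and $\varphi=0$ beyond $r_c$. This weight equals one near $r=0$, so (\ref{eq:master}) applies and yields
\begin{equation}
A_{jq}[\varphi]=A_{1q}^{q\bar q}[\varphi]\equiv A_q\qquad\text{for all }j\,.
\label{eq:exact}
\end{equation}
Equation~(\ref{eq:old}) then holds in all $n$ samples with the same $A_u$ and $A_d$, and with no remainder. For example, at most four sign changes are needed to relate one Tevatron sample to one LHC sample.

The equality is not achieved by washing out the signal. Since $\ell_{1q}\ge0$, the positivity (\ref{eq:pos}) implies
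\begin{equation}
A_q-A_{1q}^{q\bar q}[\theta(r_c-r)]=2\int_{\varphi=-1}\frac{dr}r\int d\eta\,\Kc\,\ell_{1q}\ge0\,.
\label{eq:gain}
\end{equation}
The subtracted quantity is the conventional Tevatron asymmetry of~\cite{ABS}. The same events are used and each counts $\pm1$, so the statistical variance keeps its usual form $(1-A^2)/N$.

The points $r_i$ depend on the PDF. In fact no weight $\varphi$ makes $A_{jq}^{q\bar q}$ strictly independent of them. To see this, consider $p\bar p$ collisions at $Y=0$, and add to $f_q$ a positive bump supported in $\bar x<x<(1+\delta)\bar x$. The Born luminosity is unchanged. By (\ref{eq:x}), $\ell_{jq}$ changes only where $\gamma<1+\delta$, and there it increases. For small $\delta$ we have $\varphi=1$ in this region, so by (\ref{eq:pos}) the asymmetry strictly decreases.

The PDF dependence can nevertheless be postponed to any power of a cut, which is result (ii). Let $\varphi(r)=\Phi(r/r_c)$, with $\Phi(u)=0$ for $u>1$, and require
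\begin{align}
\int_0^1du\,\Phi(u)\,u^n&=0\,,\qquad0\le n<p\,,\notag\\
\int_0^1du\,\Phi(u)\,u^n\ln u&=0\,,\qquad1\le n<p\,.
\label{eq:mom}
\end{align}
These $2p-1$ conditions involve neither the PDF nor $M$. By the Hobby-Rice theorem they have a solution $\Phi=\pm1$ that starts with $+1$ and has at most $2p-1$ sign changes. In the difference of two expansions (\ref{eq:exp}) the pole cancels, and (\ref{eq:mom}) removes all terms below $r^p\ln r$. Thus
\begin{equation}
A_{jq}[\varphi]-A_{j'q}[\varphi]=\Oc(r_c^{p+1}\ln r_c)
\label{eq:power}
\end{equation}
for any two samples and any PDF. The $gq$ contribution is itself of this order.

For $p=1$ the prescription is simple: reverse the sign of the events with $r_c/2<r<r_c$. This is a Richardson extrapolation carried out event by event,
\begin{equation}
A_q[\varphi]=2A_q(r<r_c/2)-A_q(r<r_c)\,.
\label{eq:rich}
\end{equation}
It removes the linear term (\ref{eq:lin}), and gives
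\begin{equation}
A_{jq}[\varphi]=V+a\ln(4/r_c)+\Oc(r_c^2\ln r_c)\,.
\end{equation}
For $r_c\to0$ this exceeds the result of a plain cut by $a\ln4$, or $0.08$ in the example above. For $p=2$ the sign changes $u_{1,2,3}$ solve
\begin{gather}
u_1-u_2+u_3=u_1^2-u_2^2+u_3^2=\tfrac12\,,\notag\\
u_1^2\ln u_1-u_2^2\ln u_2+u_3^2\ln u_3=0\,,
\end{gather}
and lie at about $0.12$, $0.44$ and $0.83$.

Finally we go beyond NLO, in pure QCD. We use the small-$p_T$ factorization of~\cite{Li,CGT}, in the form of Eqs.~(5) and (10) of~\cite{CGT}. It is established through NNLO; at higher orders it assumes the absence of factorization-breaking terms. It states that, at leading power and in the space of the impact parameter $b$ conjugate to $p_T$, the cross section is a sum of a gluon term and of terms
\begin{equation}
\frac1s\,W_c(M,b,\Omega)\,\tilde f_{c/1}(\bar x_1,b)\,\tilde f_{\bar c/2}(\bar x_2,b)\,,\quad c=q,\bar q\,.
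\end{equation}
We have averaged over the direction of $b$. The function $W_c$ contains the hard, soft and Sudakov factors, and depends neither on the hadrons nor on $Y$. The $\tilde f$ are PDF at the scale $b_0/b$, $b_0=2e^{-\gamma_E}$, convoluted with collinear coefficients. They do not depend on the top quark angles $\Omega$, and they account for the $gq$ and $qq'$ initial states.

By charge conjugation the gluon term is even in $\Delta y$, and $W_{\bar q}$ is $W_q$ with $\Delta y$ reversed. The numerator in $b$ space is therefore $\sum_q\mathcal A\,\mathcal F_{jq}$, where
\begin{align}
\mathcal A(b)&=\frac{\int d\Omega\,W_q\sgn\Delta y}{\int d\Omega\,W_q}\,,\notag\\
\mathcal F_{jq}(b)&=\frac1s\int d\Omega\,W_q\int_jdY\,\tilde\Lc_q\,,
\end{align}
and $\tilde\Lc_q$ is $\Lc_q$ built from the $\tilde f$. Here $\mathcal F_{jq}$, divided by the cross section of the sample, generalizes $F_{jq}D_{jq}$. With the weight $J_0(bp_T)$, borrowed from semi-inclusive deep inelastic scattering~\cite{Bessel}, Eq.~(\ref{eq:old}) thus holds at leading power with the collider-independent $A_q=\mathcal A(b)$, to every order at which the factorization is valid.

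A sharp cut $p_T<p_c=r_cM$ corresponds instead to the transform $\mathcal C[X]=\int_0^\infty db\,p_cJ_1(bp_c)X(b)$. The intrinsic asymmetry is then $A_{jq}=\mathcal C[\mathcal A\mathcal F_{jq}]/\mathcal C[\mathcal F_{jq}]$, and the PDF no longer cancel identically. They do cancel through NNLO. Let $L=\ln(b^2M^2/b_0^2)$ and $L_c=-2\ln r_c$. From
\begin{equation}
\mathcal C[e^{\nu L}]=e^{\nu(L_c+2\gamma_E)}\,\frac{\Gamma(1+\nu)}{\Gamma(1-\nu)}
\end{equation}
we get $\mathcal C[L^n]=L_c^n$ for $n\le2$ and $\mathcal C[L^3]=L_c^3-4\zeta_3$. The Sudakov factor cancels in $\mathcal A$, so its term of order $\alpha_s^n$ has degree at most $n$ in $L$. By (\ref{eq:master}) the first term is $aL/2$ plus a constant. Moreover,
\begin{equation}
\mathcal F_{jq}=\mathcal F^0_{jq}\Big[1+\frac{\alpha_s}{\pi}\Big(-\frac{C_F}2L^2+d_{jq}L+d'_{jq}\Big)+\dots\Big],
\end{equation}
where the double logarithm comes from the Sudakov factor and the PDF enter the bracket only through $d_{jq}$ and $d'_{jq}$. The only $L^3$ term in $\mathcal A\mathcal F_{jq}/\mathcal F^0_{jq}$ at order $\alpha_s^2$ thus has a universal coefficient, and
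\begin{equation}
A_{jq}=\mathcal A(b_0/p_c)+\zeta_3C_F\frac{\alpha_s}\pi\,a+\Oc(\alpha_s^3)
\end{equation}
up to power corrections. The right-hand side does not depend on $j$, which is result (iii). It can be combined with (ii) by forming the right-hand side of (\ref{eq:rich}), each term being extracted with its own $F_qD_q$. Through NNLO, the collider dependence of this combination is of order $\alpha_sr_c^2$ and $\alpha_s^2r_c$, up to logarithms.

\section{Conclusions}

Equations~(\ref{eq:master}) and (\ref{eq:K}) replace the NLO relation of~\cite{ABS} by one that holds at fixed $\ttbar$ mass and arbitrary transverse momentum. They show that the conventional intrinsic asymmetries have a systematic collider dependence, linear in a $p_T$ cut and governed by the slope of the luminosity. Counting the events in some $p_T$ intervals with reversed sign removes this dependence. With intervals fixed by (\ref{eq:flips}) the removal is exact at NLO, includes $gq$ scattering, and discards no events. With the universal intervals (\ref{eq:mom}) it holds to any prescribed power of the cut. At leading power, collider independence extends to NNLO.

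To apply the exact construction to data, one has to solve (\ref{eq:flips}) for a given PDF set at each $M$. We have proved that a solution exists, but have not computed it. Both the exact equality (\ref{eq:exact}) and the gain (\ref{eq:gain}) are fixed-order statements. Multiple emission and detector resolution move events across the sign changes, so in practice the intervals must be few and wide. The single sign change of Eq.~(\ref{eq:rich}) is the natural first choice, since it only requires the usual asymmetries in two $p_T$ bins.

\begin{thebibliography}{99}

\bibitem{Tev}
T.~Aaltonen {\it et al.} [CDF and D0 Collaborations], Phys.\ Rev.\ Lett.\ {\bf 120}, 042001 (2018).

\bibitem{ATLAS}
G.~Aad {\it et al.} [ATLAS Collaboration], JHEP {\bf 2308}, 077 (2023).

\bibitem{CFM}
M.~Czakon, P.~Fiedler and A.~Mitov, Phys.\ Rev.\ Lett.\ {\bf 115}, 052001 (2015).

\bibitem{Czakon2}
M.~Czakon, D.~Heymes, A.~Mitov, D.~Pagani, I.~Tsinikos and M.~Zaro, Phys.\ Rev.\ D {\bf 98}, 014003 (2018).

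\bibitem{AJ}
J.~A.~Aguilar-Saavedra and A.~Juste, Phys.\ Rev.\ Lett.\ {\bf 109}, 211804 (2012) [arXiv:1205.1898].

\bibitem{ABS}
J.~A.~Aguilar-Saavedra, W.~Bernreuther and Z.-G.~Si, Phys.\ Rev.\ D {\bf 86}, 115020 (2012) [arXiv:1209.6352].

\bibitem{RMP}
J.~A.~Aguilar-Saavedra, D.~Amidei, A.~Juste and M.~P\'erez-Victoria, Rev.\ Mod.\ Phys.\ {\bf 87}, 421 (2015) [arXiv:1406.1798].

\bibitem{KR}
J.~H.~K\"uhn and G.~Rodrigo, Phys.\ Rev.\ D {\bf 59}, 054017 (1999) [hep-ph/9807420].

\bibitem{KR2}
J.~H.~K\"uhn and G.~Rodrigo, JHEP {\bf 1201}, 063 (2012) [arXiv:1109.6830].

\bibitem{SWW}
P.~Skands, B.~Webber and J.~Winter, JHEP {\bf 1207}, 151 (2012) [arXiv:1205.1466].

\bibitem{Bardin}
D.~Bardin {\it et al.}, Nucl.\ Phys.\ B {\bf 351}, 1 (1991) [hep-ph/9801208].

\bibitem{BGT}
L.~Buonocore, M.~Grazzini and F.~Tramontano, Eur.\ Phys.\ J.\ C {\bf 80}, 254 (2020) [arXiv:1911.10166].

\bibitem{Li}
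H.~T.~Li, C.~S.~Li, D.~Y.~Shao, L.~L.~Yang and H.~X.~Zhu, Phys.\ Rev.\ D {\bf 88}, 074004 (2013) [arXiv:1307.2464].

\bibitem{CGT}
S.~Catani, M.~Grazzini and A.~Torre, Nucl.\ Phys.\ B {\bf 890}, 518 (2015) [arXiv:1408.4564].

\bibitem{CS}
J.~C.~Collins and D.~E.~Soper, Phys.\ Rev.\ D {\bf 16}, 2219 (1977).

\bibitem{HP}
W.~Hollik and D.~Pagani, Phys.\ Rev.\ D {\bf 84}, 093003 (2011) [arXiv:1107.2606].

\bibitem{HR}
C.~R.~Hobby and J.~R.~Rice, Proc.\ Amer.\ Math.\ Soc.\ {\bf 16}, 665 (1965);
A.~Pinkus, Proc.\ Amer.\ Math.\ Soc.\ {\bf 60}, 82 (1976).

\bibitem{Bessel}
D.~Boer, L.~Gamberg, B.~Musch and A.~Prokudin, JHEP {\bf 1110}, 021 (2011) [arXiv:1107.5294].

\end{thebibliography}
\end{document}
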